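\documentclass{amsart}

\usepackage[top=3cm, bottom=3cm, left=2cm, right=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\Hd}{\mathbb{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\mB}{m_{\mathrm{B}}}
\newcommand{\mD}{m_{\mathrm{D}}}
\newcommand{\mrot}{m_{\mathrm{rot}}}
\newcommand{\gs}{g^{\mathrm{s}}}
\newcommand{\gf}{g^{\mathrm{f}}}

\title[Symmetry breaking in Santal\'o's problem]{Symmetry breaking in Santal\'o's problem for convex surfaces in hyperbolic space}
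\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the convex surfaces of hyperbolic $3$-space with least total mean curvature for a given area are not always rotationally symmetric. For every area in an explicit interval $(2\pi,a_*]$, all minimizers have a finite symmetry group. The proof combines a gap for the Gauss--Kronecker curvature of minimizers with a calibration for surfaces of revolution. We then reduce the rotationally symmetric problem to discs and one explicit family of truncated balls. Near the area $2\pi$, symmetric bodies improve on the ball at most to third order, whereas general bodies improve on it to second order.
\end{abstract}

\maketitle

\section{Introduction}

The solutions of isoperimetric problems in space forms usually inherit a large part of the symmetry of the ambient space. A classical example is due to Minkowski \cite{Minkowski}, who proved in 1903 that the area $A$ and the total mean curvature
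\begin{equation*}
M\coloneqq\int(\kappa_1+\kappa_2)\,\dd A
\end{equation*}
of a closed convex surface in $\R^3$ satisfy $M^2\geq 16\pi A$, with equality only for round spheres. Here $\kappa_1,\kappa_2$ are the principal curvatures. In hyperbolic space $\Hd^3$, spheres satisfy $M^2=16\pi A+4A^2$, and in 1963 Santal\'o \cite{Santalo1963} asked whether they still minimize $M$ among convex surfaces of the same area.

The answer is positive for horospherically convex surfaces, by the work of Ge--Wang--Wu \cite{GWW} and Wang--Xia \cite{WangXia}. It is negative in general: Naveira--Solanes observed that a doubly covered flat disc of large area does better than the sphere, see \cite{SantaloWorks,Natario}. Lower bounds valid for all convex surfaces were obtained by Gallego--Solanes \cite{GallegoSolanes} in 2005, by Nat\'ario \cite{Natario} in 2015, and by Ghomi--Spruck \cite{GhomiSpruck} in 2023, who proved that $M^2\geq16\pi A+2A^2$. The last bound was refined by Hong \cite{Hong}. Finding the optimal shape for a given area is known as Santal\'o's problem.

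Both $A$ and $M$ extend continuously to all convex bodies, that is, to nonempty compact convex sets, possibly without interior. For $a>0$, we set
\begin{equation*}
m(a)\coloneqq\inf\left\{M(K): K\subset\Hd^3\text{ is a convex body with }A(K)=a\right\}.
\end{equation*}
The infimum is attained, and a body attaining it is called a \emph{minimizer}. A convex body is a \emph{body of revolution} if it is invariant under all rotations about some geodesic. Balls and discs are of this kind, as are, to our knowledge, all the candidates considered so far. The first structural question about Santal\'o's problem is therefore whether its solutions are rotationally symmetric. Our main result answers it in the negative. Let
\begin{equation*}
a_*\coloneqq\frac{8\pi(\pi^2-8)}{16-\pi^2}\approx 2.44\,\pi .
\end{equation*}

\begin{theorem}\label{th:main}
A minimizer of area $a>2\pi$ which is a body of revolution must be a disc. If $2\pi<a\leq a_*$, then no minimizer of area $a$ is a body of revolution, and every minimizer of area $a$ has a finite symmetry group.
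\end{theorem}

One ingredient is a restriction on the Gauss--Kronecker curvature $G\coloneqq\kappa_1\kappa_2$, which holds for every area and requires no regularity assumption. Recall that the boundary of a convex body with interior is twice differentiable almost everywhere.

\begin{theorem}\label{th:gap}
Let $K$ be a minimizer with nonempty interior. There are at most countably many points at which $\partial K$ is twice differentiable and $0<G<3$.
\end{theorem}

\begin{corollary}\label{cor:singular}
A minimizer of area $a>2\pi$ is not bounded by a surface of class $\mathrm{C}^2$.
\end{corollary}

Three comments are in order.
\begin{enumerate}
\item Theorem \ref{th:main} settles the question of symmetry, but it does not identify the minimizers for $2\pi<a\leq a_*$. We do not claim that $a_*$ is optimal.

\item The theorem rules out a natural approach to Santal\'o's problem. No symmetrization can turn every convex body of $\Hd^3$ into a convex body of revolution while keeping $A$ fixed and not increasing $M$.

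\item Two Euclidean problems display similar phenomena. In Blaschke's problem of minimizing the volume when $A$ and $M$ are prescribed, Hadwiger and Bieri found spherical zones among the extremal bodies of revolution, and removing further caps gives better, nonsymmetric bodies; see \cite{Hadwiger,SangwineYager}. The idea of cutting caps from a ball comes from there. In Newton's problem of minimal resistance, symmetry fails \cite{BFK}, and local perturbations exclude strictly convex pieces \cite{LRP}.
\end{enumerate}

It is then natural to ask how much is lost by imposing symmetry. Let $\mrot(a)$ be the infimum of $M$ over the bodies of revolution of area $a$, and let $\mB(a)\coloneqq\sqrt{16\pi a+4a^2}$ be the value for the ball. We introduce
\begin{equation}\label{eq:def-q}
q(\gamma)\coloneqq\frac{\sin\gamma\,(1-\cos\gamma)}{\gamma-\sin\gamma},
\qquad\text{ and }\qquad k_0\coloneqq\sqrt{q(\pi/2)}=\sqrt{\frac{2}{\pi-2}} .
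\end{equation}
The function $q$ decreases from $3$ to $k_0^2$ on $(0,\frac\pi2]$. For $k\geq\sqrt3$, let $T_k$ be the ball whose boundary has principal curvatures $k$. For $k_0<k<\sqrt3$, let $T_k$ be this ball with two opposite caps removed, the two flat faces being discs of radius $\rho_k$, where
\begin{equation}\label{eq:def-rho}
k\tanh\rho_k=\sin\gamma_k,\qquad\text{ and }\qquad q(\gamma_k)=k^2 .
\end{equation}

\begin{theorem}\label{th:comparison}
For every $a>0$, the value $\mrot(a)$ is attained by a disc or by one of the bodies $T_k$ with $k>k_0$. Moreover, there exist $c,C,\delta_0>0$ such that, for $2\pi<a<2\pi+\delta_0$,
\begin{equation*}
m(a)\leq \mB(a)-c\,(a-2\pi)^2,\qquad\text{ and }\qquad \mrot(a)\geq \mB(a)-C\,(a-2\pi)^3 .
\end{equation*}
\end{theorem}

\textbf{Sketch of the proof of Theorem \ref{th:main}.} By the Crofton formula, $\frac12M$ is the sum of the volume of the body and the measure of the planes that meet it. This allows us to compute the effect of small nonsmooth modifications near a point where $G>0$. Write $H\coloneqq\kappa_1+\kappa_2$. Slicing off a small cap saves $(4+\frac43G)/H$ units of $M$ per unit of area removed. The area can be put back at a cost arbitrarily close to $(2+2G)/H$ per unit. The first rate exceeds the second exactly when $G<3$, which gives Theorem \ref{th:gap}.

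For a body of revolution, an integration by parts turns $M-\mu A$ into a first-order functional of the profile curve. Its integrand can be minimized separately at each distance from the axis. In this way, every body of revolution can be replaced, at no cost, by a model made of flat, spherical and tubular pieces. If the area exceeds $2\pi$, such a model is a disc or has a piece on which $0<G<3$.

\textbf{Sketch of the proof of Theorem \ref{th:comparison}.} Varying the outer radius of the models leaves only discs and the bodies $T_k$. Removing a cap of the right size from a ball of area $2\pi+\delta$ gains an amount of order $\delta^3$. A body of revolution can do this twice, while the ball has room for about $1/\delta$ such caps.

\textbf{Organization.} Section \ref{sec:prelim} collects the facts about $A$ and $M$ that we need. Section \ref{sec:local} studies local modifications and proves Theorem \ref{th:gap}. Section \ref{sec:revolution} contains the calibration for bodies of revolution. Theorems \ref{th:main} and \ref{th:comparison} are proved in Sections \ref{sec:main} and \ref{sec:comparison}, respectively.

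\textbf{Use of AI.} This manuscript, including its proofs, was written by an AI system.

\section{Convex bodies and total mean curvature}\label{sec:prelim}

\subsection{Crofton formulas}

Fix an origin in $\Hd^3$. A totally geodesic plane is described by the distance $t\geq0$ and the direction $u\in\s^2$ of its point nearest to the origin. The measure $\cosh^2t\,\dd t\,\dd u$ is invariant under isometries. Let $P(K)$ be the measure of the set of planes meeting $K$, and let $V(K)$ be the volume of $K$. For a smooth convex body, we have \cite[Chapter 17]{SantaloBook}
\begin{equation}\label{eq:Crofton}
M(K)=2V(K)+2P(K),
\end{equation}
and $A(K)$ is a fixed multiple of the invariant measure of the set of geodesics meeting $K$. We take these formulas as definitions for arbitrary convex bodies. Then $A(K)$ is the area of $\partial K$, counted twice when $K$ lies in a plane.

The functionals $A$ and $M$ are monotone under inclusion and continuous for the Hausdorff distance. They are also additive: if $K$, $L$ and $K\cup L$ are convex bodies, then
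\begin{equation}\label{eq:valuation}
F(K\cup L)+F(K\cap L)=F(K)+F(L)\qquad\text{ for }F\in\{A,M\}.
\end{equation}
Indeed, a plane or a geodesic meeting both $K$ and $L$ meets $K\cap L$.

The measure of the planes meeting a segment is proportional to its length. A bound on $M$ therefore bounds the diameter. By Blaschke's selection theorem in the Klein model, both $m(a)$ and $\mrot(a)$ are attained.

\subsection{Balls and discs}

For $k>1$, we write
\begin{equation*}
R_k\coloneqq\operatorname{arcoth}k,\qquad a_k\coloneqq\frac{4\pi}{k^2-1},\qquad\text{ and }\qquad\mu_k\coloneqq k+\frac1k .
\end{equation*}
The ball of radius $R_k$ has principal curvatures $k$, area $a_k$ and total mean curvature $\mB(a_k)$. The function $\mB$ is strictly concave, and
\begin{equation}\label{eq:slope-ball}
\mB'(a_k)=\mu_k .
\end{equation}
Note that $a_k>2\pi$ if and only if $k^2<3$.

The flat disc $D_R$ of radius $R$ has $A(D_R)=4\pi(\cosh R-1)$ and $M(D_R)=2\pi^2\sinh R$, see also \eqref{eq:profile} below. Thus $M(D_R)=\mD(A(D_R))$, where $\mD(a)\coloneqq\frac\pi2\sqrt{a^2+8\pi a}$. The function $\mD$ is strictly concave, and
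\begin{equation}\label{eq:slope-disc}
\mD'(A(D_R))=\frac\pi2\coth R .
\end{equation}
Comparing the squares, we find
\begin{equation}\label{eq:ball-disc}
\mB(a)\leq\mD(a)\qquad\Longleftrightarrow\qquad a\leq a_* .
\end{equation}

\section{Local modifications at an elliptic point}\label{sec:local}

In this section, $K$ is a convex body with nonempty interior.

\subsection{Rescaling}

Let $x\in\partial K$. We use the Klein model, with coordinates $(y,z)\in\R^2\times\R$ such that $x$ is the origin and $K\subset\{z\geq0\}$. We define
\begin{equation*}
\vp(y)\coloneqq\inf\{z:(y,z)\in K\},\qquad\text{ and }\qquad \vp^*(\xi)\coloneqq\max_{(y,z)\in K}(\xi\cdot y-z).
\end{equation*}
Thus $\vp^*$ is the Legendre transform of $\vp$. We call $x$ \emph{elliptic} if $\partial K$ is twice differentiable at $x$ with $G>0$. This means that, for suitable axes,
\begin{equation*}
\vp(y)=Q(y)+o(|y|^2),\qquad\text{ where }\qquad Q(y)=\tfrac12\left(\kappa_1y_1^2+\kappa_2y_2^2\right),\qquad\kappa_1,\kappa_2>0 .
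\end{equation*}
The Klein metric is Euclidean to first order at the origin, so $\kappa_1,\kappa_2$ are the hyperbolic principal curvatures. The plane $\{z=0\}$ meets $K$ only at $x$.

Assume that $x$ is elliptic. The functions $\vp_\eps(y)\coloneqq\eps^{-2}\vp(\eps y)$ converge locally uniformly to $Q$. We use two standard facts about convex functions converging locally uniformly on $\R^2$. Their subgradients are locally uniformly bounded, and converge wherever the limit is differentiable. If the limit is superlinear, their Legendre transforms also converge locally uniformly.

\begin{lemma}\label{lm:expansion}
Let $(K_\eps)_{\eps>0}$ be convex bodies that coincide with $K$ outside $\{|y|\leq L\eps,\ |z|\leq L\eps^2\}$ for some $L>0$. Define $\psi_\eps$ from $K_\eps$ as $\vp_\eps$ is defined from $K$, and assume that $\psi_\eps\to\psi$ locally uniformly. Then, as $\eps\to0$,
\begin{align*}
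\eps^{-4}\left(V(K_\eps)-V(K)\right)&\longrightarrow\int_{\R^2}(Q-\psi)\,\dd y,\\[1mm]
\eps^{-4}\left(P(K_\eps)-P(K)\right)&\longrightarrow\int_{\R^2}(\psi^*-Q^*)\,\dd\xi,\\[1mm]
\eps^{-4}\left(A(K_\eps)-A(K)\right)&\longrightarrow\frac12\int_{\R^2}\left(|\nabla\psi|^2-|\nabla Q|^2\right)\dd y .
\end{align*}
\end{lemma}

\begin{proof}
The volume element is $(1-|y|^2-z^2)^{-2}\,\dd y\,\dd z$, which gives the first limit.

At a boundary point in the modified region, every support plane of $K$ or $K_\eps$ has slope $O(\eps)$. All other support planes of the two bodies are the same. Hence the planes meeting exactly one of the bodies are the planes $\{z=\xi\cdot y-s\}$ with $|\xi|=O(\eps)$ and $s$ between $\eps^2\vp_\eps^*(\xi/\eps)$ and $\eps^2\psi_\eps^*(\xi/\eps)$. Such a plane lies at the distance $t$ from the origin given by $\tanh t=|s|(1+|\xi|^2)^{-1/2}$. The invariant measure is therefore $(1+o(1))\,\dd\xi\,\dd s$ on this set, and the second limit follows.

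The hyperbolic area element of a graph $z=f(y)$ is
\begin{equation*}
\frac{\sqrt{1+|\nabla f|^2-(f-y\cdot\nabla f)^2}}{(1-|y|^2-f^2)^{3/2}}\,\dd y .
\end{equation*}
When $y$ and $\nabla f$ are $O(\eps)$ and $f$ is $O(\eps^2)$, the density equals $(1-|y|^2)^{-3/2}+\frac12|\nabla f|^2+O(\eps^4)$. We subtract the expressions for the two bodies, rescale, and apply dominated convergence.
\end{proof}

\subsection{Removing and adding a cap}

\begin{lemma}\label{lm:moves}
Let $x$ be an elliptic point, let $\omega\coloneqq\pi/\sqrt G$, and let $\lambda\in(0,1)$. There are convex bodies $K_\eps^-\subset K\subset K_\eps^+$, depending continuously on $\eps$, with the following properties. They coincide with $K$ outside an $O(\eps)$-neighborhood of $x$, the body $K_\eps^-$ is the intersection of $K$ with a half-space, and
\begin{align}
A(K_\eps^-)-A(K)&\sim-\tfrac12H\,\omega\,\eps^4,
& M(K_\eps^-)-M(K)&\sim-\left(2+\tfrac23G\right)\omega\,\eps^4,\label{eq:cut}\\[1mm]
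A(K_\eps^+)-A(K)&\sim\tfrac12(1-\lambda^2)H\,\omega\,\eps^4,
& M(K_\eps^+)-M(K)&\sim\left(\tfrac23(1-\lambda^3)+2(1-\lambda)G\right)\omega\,\eps^4.\label{eq:add}
\end{align}
\end{lemma}

\begin{proof}
In the rescaled picture, we use the variables $\eta$ and $\zeta$ given by $y_i=\sqrt{2/\kappa_i}\,\eta_i$ and $\xi_i=\sqrt{2\kappa_i}\,\zeta_i$. Then
\begin{equation*}
Q=|\eta|^2,\qquad Q^*=|\zeta|^2,\qquad\xi\cdot y=2\,\zeta\cdot\eta,\qquad\dd y=\frac{2}{\sqrt G}\,\dd\eta,\qquad\dd\xi=2\sqrt G\,\dd\zeta .
\end{equation*}
If $\psi$ depends only on $|\eta|$, the mean of $|\nabla_y\psi|^2$ over a circle $\{|\eta|=\mathrm{const}\}$ is $\frac H4\,\psi'(|\eta|)^2$.

We first take $K_\eps^-\coloneqq K\cap\{z\geq\eps^2\}$. Lemma \ref{lm:expansion} applies with $\psi=\max(|\eta|^2,1)$. We have $\psi^*=2|\zeta|-1$ for $|\zeta|\leq1$, and $\psi^*=Q^*$ elsewhere. Hence
\begin{equation*}
\int(Q-\psi)\,\dd y=-\omega,\qquad\int(\psi^*-Q^*)\,\dd\xi=-\frac G3\,\omega,\qquad\frac12\int\left(|\nabla\psi|^2-|\nabla Q|^2\right)\dd y=-\frac H2\,\omega .
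\end{equation*}
Together with \eqref{eq:Crofton}, this gives \eqref{eq:cut}.

Next, let $C$ be the convex hull of the graph of $|\eta|^2/\lambda-1+\lambda$ over $\{|\eta|\leq\lambda\}$. Let $C_\eps$ be its image under $(y,z)\mapsto(\eps y,\eps^2z)$, and set $K_\eps^+\coloneqq\conv(K\cup C_\eps)$.

We check that this modification is local. The tangent planes of the graph of $Q$ along $\{|\eta|=3\}$ pass strictly below $C$. For small $\eps$, the same holds for the support planes of the graph of $\vp_\eps$ along this curve. Fix $z_0>0$ such that $(0,z_0)$ is interior to $K$, and consider the cylinder $U_\eps\coloneqq\{Q(y/\eps)\leq9,\ z\leq z_0\}$. A segment from $C_\eps$ to $K$ can leave $U_\eps$ only through a point of $K$. On the top face this is clear. On the lateral face it holds because both endpoints lie above the support planes just mentioned. It follows that $K_\eps^+\setminus K$ lies in $U_\eps$ and under the graph of $\vp$, as Lemma \ref{lm:expansion} requires.

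The maximum of $2\zeta\cdot\eta-z$ over $C$ is at most $\lambda|\zeta|^2+1-\lambda$, with equality for $|\zeta|\leq1$. The support function of a convex hull is the maximum of the support functions. Hence $\psi_\eps^*\to\psi^*$ and $\psi_\eps\to\psi$, where
\begin{equation*}
\psi^*=\max\left(|\zeta|^2,\ \lambda|\zeta|^2+1-\lambda\right),\qquad\text{ and }\qquad
\psi=\begin{cases}
|\eta|^2/\lambda-1+\lambda&\text{ if }|\eta|\leq\lambda,\\
2|\eta|-1&\text{ if }\lambda\leq|\eta|\leq1,\\
|\eta|^2&\text{ if }|\eta|\geq1 .
\end{cases}
\end{equation*}
Integrating in polar coordinates, we obtain
\begin{align*}
\int(Q-\psi)\,\dd y&=(1-\lambda)\left(2\lambda^2-\lambda^3+\tfrac43(1-\lambda)^2-(1-\lambda)^3\right)\omega=\frac{1-\lambda^3}{3}\,\omega,\\[1mm]
\int(\psi^*-Q^*)\,\dd\xi&=(1-\lambda)\,G\,\omega,\\[1mm]
\frac12\int\left(|\nabla\psi|^2-|\nabla Q|^2\right)\dd y&=\frac{H}{4\sqrt G}\left(2\pi\lambda^2+4\pi(1-\lambda^2)-2\pi\right)=\frac{1-\lambda^2}{2}\,H\,\omega .
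\end{align*}
This proves \eqref{eq:add}.
\end{proof}

\subsection{The curvature gap}

\begin{proof}[Proof of Theorem \ref{th:gap}]
At an elliptic point $x$, we set
\begin{equation*}
\sigma^-(x)\coloneqq\frac{4+\frac43G}{H},\qquad\text{ and }\qquad\sigma^+(x)\coloneqq\frac{2+2G}{H}.
\end{equation*}
The ratio of the change of $M$ to the change of $A$ tends to $\sigma^-(x)$ in \eqref{eq:cut}. In \eqref{eq:add}, it tends to a number that converges to $\sigma^+(x)$ as $\lambda\to1$. If $G<3$, then $\sigma^+(x)<\sigma^-(x)$, and we can pick a rational number between them. If there were uncountably many such points, two distinct ones $x,x'$ would share the same rational number. In particular, $\sigma^+(x')<\sigma^-(x)$.

Let $K^-=K\cap\Pi$ be the body $K^-_\eps$ at $x$, where $\Pi$ is a half-space. Let $K^+$ be the body $K^+_{\eps'}$ at $x'$, with $\lambda$ so close to $1$ that the limiting ratio is smaller than $\sigma^-(x)$. For small $\eps$, continuity allows us to choose $\eps'$, tending to $0$ with $\eps$, such that
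\begin{equation*}
A(K^+)-A(K)=A(K)-A(K^-).
\end{equation*}
Then $M(K^+)-M(K)<M(K)-M(K^-)$ for small $\eps$.

The point $x'$ is not in the tangent plane at $x$, so $K^+\setminus K\subset\Pi$ for small $\eps$. The body $\widetilde K\coloneqq K^+\cap\Pi$ therefore satisfies $K\cup\widetilde K=K^+$ and $K\cap\widetilde K=K^-$. By \eqref{eq:valuation}, we have $A(\widetilde K)=A(K)$ and $M(\widetilde K)<M(K)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:singular}]
Suppose that $\partial K$ is of class $\mathrm{C}^2$. The set $\{0<G<3\}$ is open and countable, hence empty. We have $G>0$ at a point of $\partial K$ farthest from a given interior point. By connectedness, $G\geq3$ everywhere. The Gauss--Bonnet formula gives $4\pi+a=\int G\,\dd A\geq3a$, that is, $a\leq2\pi$.
\end{proof}

\section{Bodies of revolution}\label{sec:revolution}

\subsection{The profile curve}

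Around the axis of rotation, we write the metric as
\begin{equation*}
\dd r^2+\sinh^2r\,\dd\vartheta^2+\cosh^2r\,\dd\tau^2,
\end{equation*}
and we denote by $e_r,e_\tau$ the unit vectors in the directions of $r$ and $\tau$. The sets $\{\tau=\mathrm{const}\}$ are the planes orthogonal to the axis.

Let $K$ be a body of revolution of positive area. Its \emph{outer radius} is $R\coloneqq\max_Kr$. The convex hull of a farthest orbit is a disc $D_R\subset K$. If $K\neq D_R$, then $K$ has interior points off the plane of $D_R$. A set of geodesics of positive measure then meets $K$ and misses $D_R$. Thus
\begin{equation}\label{eq:contains-disc}
A(K)\geq A(D_R),\qquad\text{ with equality only if }K=D_R .
\end{equation}

The \emph{profile} of $K$ is the curve $\partial K\cap\{\vartheta=0\}$, parametrized by arclength $s$ from the lower pole to the upper one. For a disc, it is a radius traversed twice. The body $K$ contains the segment from any of its points to the nearest point of the axis. The outer normal is therefore $\cos\alpha\,e_r+\sin\alpha\,e_\tau$ with $|\alpha|\leq\frac\pi2$, and we have $r'=-\sin\alpha$.

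\begin{lemma}\label{lm:profile}
For every $\mu\in\R$, we have
\begin{equation}\label{eq:profile}
M(K)-\mu A(K)=2\pi\int\Lambda_\mu(r,\alpha)\,\dd s,
\end{equation}
where
\begin{equation*}
\Lambda_\mu(r,\alpha)\coloneqq\cosh r\left((1+\tanh^2r)\cos\alpha+\alpha\sin\alpha-\mu\tanh r\right).
\end{equation*}
\end{lemma}

\begin{proof}
If $K$ is smooth, the principal curvatures are $\coth r\cos\alpha$ and $\alpha'+\tanh r\cos\alpha$, and $\dd A=\sinh r\,\dd s\,\dd\vartheta$. Since $r$ vanishes at both ends of the profile, we have
\begin{equation*}
\int\alpha'\sinh r\,\dd s=\int\alpha\sin\alpha\,\cosh r\,\dd s,
\end{equation*}
and \eqref{eq:profile} follows.

In the Klein model centered on the axis, $K$ is a Euclidean convex body of revolution, so it is a Hausdorff limit of smooth ones. When convex plane curves converge, their length measures, lifted to the unit normal bundle, converge weakly. Since $\Lambda_\mu$ is continuous, both sides of \eqref{eq:profile} pass to the limit.
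\end{proof}

On a sphere of principal curvatures $k$ centered on the axis, we have $\cos\alpha=k\tanh r$. On a plane orthogonal to the axis, we have $|\alpha|=\frac\pi2$. On the tube $\{r=R\}$, we have $\alpha=0$, and the principal curvatures are $\coth R$ and $\tanh R$, so that $G=1$.

\subsection{A pointwise inequality}

The function $q$ of \eqref{eq:def-q} can be written as
\begin{equation*}
q(\gamma)=\frac{\int_0^\gamma(1+2\cos t)(1-\cos t)\,\dd t}{\int_0^\gamma(1-\cos t)\,\dd t}.
\end{equation*}
It is a weighted mean of a strictly decreasing function. Hence $q$ is strictly decreasing on $(0,\frac\pi2]$, it tends to $3$ at $0$, and
\begin{equation}\label{eq:q-lower}
q(\gamma)\geq1+2\cos\gamma .
\end{equation}
For $k_0\leq k<\sqrt3$, we define $\gamma_k$ and $\rho_k$ by \eqref{eq:def-rho}. For $k\geq\sqrt3$, we set $\gamma_k=\rho_k=0$. The radius $\rho_k$ is continuous and nonincreasing in $k$. We have $\rho_k<R_k$ for $k>k_0$, and $\rho_{k_0}=R_{k_0}$. We also record that
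\begin{equation}\label{eq:k0}
1+k_0^{-2}=\frac\pi2,\qquad\text{ and }\qquad\mu_{k_0}=\frac\pi2\,k_0 .
\end{equation}

Let $k\geq k_0$ and $0\leq r\leq R_k$. We define $\gamma=\gamma(r)\in[0,\frac\pi2]$ by $\sin\gamma=k\tanh r$, and we set
\begin{align*}
\gs_k(r)&\coloneqq\cosh r\left(\frac\pi2-\gamma-\frac{\sin\gamma\cos\gamma}{k^2}\right),\\[1mm]
\gf_k(r)&\coloneqq\cosh r\left(\frac\pi2-\left(1+k^{-2}\right)\sin\gamma\right),\\[1mm]
g_k&\coloneqq\min(\gs_k,\gf_k).
\end{align*}
The superscripts stand for spherical and flat. Since $k>1$, and by \eqref{eq:k0}, we have $g_k\geq0$, with $g_k(r)>0$ for $r<R_k$. Moreover,
\begin{equation}\label{eq:flat-sphere}
\gf_k-\gs_k=\cosh r\,(\gamma-\sin\gamma)\left(1-\frac{q(\gamma)}{k^2}\right).
\end{equation}
Thus $g_k=\gf_k$ on $[0,\rho_k]$, and $g_k=\gs_k$ on $[\rho_k,R_k]$.

\begin{lemma}\label{lm:pointwise}
For $k\geq k_0$, $0\leq r\leq R_k$ and $|\alpha|\leq\frac\pi2$, we have
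\begin{equation*}
\Lambda_{\mu_k}(r,\alpha)\geq g_k(r)\,|\sin\alpha| .
\end{equation*}
Equality holds if $r\leq\rho_k$ and $|\alpha|=\frac\pi2$, and also if $r\geq\rho_k$ and $\cos\alpha=k\tanh r$.
\end{lemma}

\begin{proof}
Both sides are even and continuous in $\alpha$, so we may assume that $\alpha>0$. Write $t\coloneqq\tanh r$. Then $\Lambda_{\mu_k}=F(\alpha)\cosh r\sin\alpha$, where
\begin{equation*}
F(\alpha)\coloneqq\frac{(1+t^2)\cos\alpha-\mu_kt}{\sin\alpha}+\alpha,\qquad\text{ and }\qquad
F'(\alpha)=-\frac{(\cos\alpha-kt)(\cos\alpha-t/k)}{\sin^2\alpha}.
\end{equation*}
As $\alpha$ increases, $F$ decreases until $\cos\alpha=kt$, increases until $\cos\alpha=t/k$, and then decreases again. Its infimum is therefore the smaller of $F(\frac\pi2-\gamma)$ and $F(\frac\pi2)$. When $kt=1$, the first value is understood as the limit $F(0^+)=0$. A direct substitution shows that these two values, multiplied by $\cosh r$, are $\gs_k(r)$ and $\gf_k(r)$.
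\end{proof}

\subsection{Large outer radius}

\begin{proposition}\label{pr:large}
Let $K$ be a body of revolution of outer radius $R\geq R_{k_0}$. Then $M(K)\geq\mD(A(K))$, with equality only if $K$ is a disc.
\end{proposition}

\begin{proof}
Let $\mu\coloneqq\frac\pi2\coth R$. By \eqref{eq:k0}, we have $\mu\leq\mu_{k_0}$. We claim that, for $r\leq R$,
\begin{equation}\label{eq:flat-calibration}
\Lambda_\mu(r,\alpha)\geq\left(\frac\pi2\cosh r-\mu\sinh r\right)|\sin\alpha| .
\end{equation}
For $\alpha\geq0$ and $t=\tanh r$, this inequality reads
\begin{equation*}
N(t,\alpha)\coloneqq(1+t^2)\cos\alpha-\left(\frac\pi2-\alpha\right)\sin\alpha\geq\mu t\,(1-\sin\alpha).
\end{equation*}
Since $g_{k_0}=\gf_{k_0}$, Lemma \ref{lm:pointwise} gives $N(t,\alpha)\geq\mu_{k_0}t\,(1-\sin\alpha)$ for $t\leq1/k_0$, which settles this range. For $1/k_0<t\leq\tanh R$, we have
\begin{equation*}
N(t,\alpha)\geq N(1/k_0,\alpha)\geq\frac\pi2(1-\sin\alpha)\geq\mu t\,(1-\sin\alpha).
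\end{equation*}
This proves \eqref{eq:flat-calibration}.

The coefficient of $|\sin\alpha|=|r'|$ in \eqref{eq:flat-calibration} is nonnegative, and $r$ goes from $0$ to $R$ and back along the profile. By Lemma \ref{lm:profile}, we obtain
\begin{equation*}
M(K)-\mu A(K)\geq4\pi\int_0^R\left(\frac\pi2\cosh r-\mu\sinh r\right)\dd r=M(D_R)-\mu A(D_R).
\end{equation*}
By \eqref{eq:slope-disc}, this says that the point $(A(K),M(K))$ lies on or above the tangent line to the graph of $\mD$ at $A(D_R)$. We conclude by the strict concavity of $\mD$ and \eqref{eq:contains-disc}.
\end{proof}

\subsection{Small outer radius}

Let $0<R<R_{k_0}$. We define two families of \emph{models} of outer radius $R$.
\begin{itemize}
\item Let $k\in[k_0,\coth R]$. If $\rho_k\geq R$, we set $B(k,R)\coloneqq D_R$. Otherwise, consider the symmetric lens with rim $\partial D_R$, obtained as the intersection of two balls of radius $R_k$ centered on the axis. We define $B(k,R)$ by cutting this lens with two planes orthogonal to the axis, so that the two flat faces have radius $\rho_k$. In particular, $B(k_0,R)=D_R$ and $B(k,R_k)=T_k$.

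\item Let $k=\coth R$ and $\ell>0$. We split $T_k$ along its equatorial plane and insert a piece of the tube $\{r\leq R\}$ of axial length $\ell$. The result, called a \emph{tube model}, is the intersection of a slab with the $R$-neighborhood of a segment of the axis.
\end{itemize}
All models are convex. The area of $B(k,R)$ is continuous in $(k,R)$. When $\rho_k<R$, it equals
\begin{equation}\label{eq:area-model}
A(B(k,R))=4\pi\int_0^{\rho_k}\sinh r\,\dd r+4\pi\int_{\rho_k}^R\frac{\sinh r}{\sqrt{1-k^2\tanh^2r}}\,\dd r,
\end{equation}
and it is strictly increasing in $k$. The area of a tube model increases continuously from $A(T_k)$ to $+\infty$ with $\ell$. Hence the models of outer radius $R$ take every area in $[A(D_R),+\infty)$.

\begin{proposition}\label{pr:small}
Let $K$ be a body of revolution of outer radius $R\in(0,R_{k_0})$. For every $k\in[k_0,\coth R]$, we have
\begin{equation}\label{eq:calibration}
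M(K)-\mu_kA(K)\geq4\pi\int_0^Rg_k(r)\,\dd r .
\end{equation}
Equality holds for $B(k,R)$ and, when $k=\coth R$, for the tube models. Consequently, there is a model $K'$ of outer radius $R$ with $A(K')=A(K)$ and $M(K')\leq M(K)$. If $K$ is not a disc, neither is $K'$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lm:profile} and \ref{lm:pointwise}, the left-hand side of \eqref{eq:calibration} is at least $2\pi\int g_k(r)\,|r'|\,\dd s$. Since $g_k\geq0$ and $r$ goes from $0$ to $R$ and back, we obtain \eqref{eq:calibration}. On the profile of a model, $r$ is first nondecreasing and then nonincreasing, and equality holds in Lemma \ref{lm:pointwise} almost everywhere. This includes the tubular part, where $r=R_k$ and $\cos\alpha=1$.

By \eqref{eq:contains-disc}, some model $K'$ of outer radius $R$ has the same area as $K$. Applying \eqref{eq:calibration} with the parameter $k$ of $K'$, we get $M(K')\leq M(K)$. The last assertion also follows from \eqref{eq:contains-disc}.
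\end{proof}

\section{Breaking of the rotational symmetry}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $a>2\pi$. Suppose that a minimizer $K$ of area $a$ is a body of revolution and is not a disc. Its outer radius satisfies $R<R_{k_0}$, since otherwise the disc of area $a$ would be strictly better by Proposition \ref{pr:large}. Proposition \ref{pr:small} then provides a model $K'$ which is also a minimizer of area $a$ and is not a disc.

If $K'$ is a tube model, then $G=1$ on an open part of its boundary. This contradicts Theorem \ref{th:gap}. Otherwise, $K'=B(k,R)$ with $\rho_k<R$, and $G=k^2$ on an open part of its boundary. Theorem \ref{th:gap} gives $k^2\geq3$. But $K'$ is contained in a ball of radius $R_k$, so $a\leq a_k\leq2\pi$, which is again a contradiction. This proves the first assertion.

Assume now that $2\pi<a\leq a_*$. By the first assertion, the ball of area $a$ is not a minimizer. Using \eqref{eq:ball-disc}, we obtain
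\begin{equation*}
m(a)<\mB(a)\leq\mD(a).
\end{equation*}
Hence the disc is not a minimizer either, and no minimizer is a body of revolution.

Finally, the symmetry group of a convex body fixes its circumcenter, so it is a closed subgroup of $\mathrm{O}(3)$. If it is infinite, it contains all rotations about some geodesic.
\end{proof}

\section{Comparison between $m$ and $\mrot$}\label{sec:comparison}

Theorem \ref{th:comparison} is the combination of Propositions \ref{pr:classification}, \ref{pr:cubic} and \ref{pr:quadratic} below. Throughout this section, $c$ and $C$, with or without indices, denote positive absolute constants.

\subsection{Optimal bodies of revolution}

\begin{proposition}\label{pr:classification}
For every $a>0$, the value $\mrot(a)$ is attained by a disc or by a body $T_k$ with $k>k_0$.
\end{proposition}

\begin{proof}
Assume that the disc does not attain $\mrot(a)$. By Propositions \ref{pr:large} and \ref{pr:small}, the value is attained by a model $K$ which is not a disc, with outer radius $R<R_{k_0}$ and parameter $k>k_0$. We must exclude two cases.

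Suppose first that $K=B(k,R)$ with $k<\coth R$. The area \eqref{eq:area-model} is continuous in $(k,R)$ and strictly increasing in $k$. For $R'<R$ close to $R$, we can thus find $k'\in(k_0,\coth R)$ such that $B(k',R')$ has area $a$. By Proposition \ref{pr:small},
\begin{equation*}
M(B(k',R'))-\mu_{k'}a=4\pi\int_0^{R'}g_{k'}\,\dd r<4\pi\int_0^Rg_{k'}\,\dd r\leq M(K)-\mu_{k'}a .
\end{equation*}
This contradicts the choice of $K$.

Suppose next that $K$ is a tube model, so that $k=\coth R$ and $a>A(T_k)$. For $R'>R$ close to $R$, there is a tube model $K'$ of outer radius $R'$ and area $a$. Let $k'\coloneqq\coth R'<k$. Proposition \ref{pr:small} gives
\begin{align*}
M(K)&=M(T_k)+\mu_k\left(a-A(T_k)\right),\\[1mm]
M(K')&=\mu_{k'}a+4\pi\int_0^{R'}g_{k'}\,\dd r,\\[1mm]
4\pi\int_0^Rg_{k'}\,\dd r&\leq M(T_k)-\mu_{k'}A(T_k).
\end{align*}
Combining these relations, we obtain
\begin{equation*}
M(K')-M(K)\leq-(\mu_k-\mu_{k'})\left(a-A(T_k)\right)+4\pi\int_R^{R'}\gs_{k'}\,\dd r .
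\end{equation*}
As $R'\to R$, the integrand tends to $0$ uniformly on $[R,R']$, so the integral is $o(R'-R)$. On the other hand, $\mu_k=\coth R+\tanh R$ has a negative derivative with respect to $R$. Hence $M(K')<M(K)$ for $R'$ close to $R$, a contradiction.
\end{proof}

\subsection{Lower bound for bodies of revolution}

\begin{lemma}\label{lm:area-Tk}
For $k_0<k<\sqrt3$, we have
\begin{equation*}
\gamma_k^2\leq C\,(3-k^2),\qquad\text{ and }\qquad A(T_k)-2\pi\geq c\,(3-k^2).
\end{equation*}
\end{lemma}

\begin{proof}
A differentiation gives
\begin{equation*}
\frac{\dd}{\dd\gamma}\left(\gamma-\frac{\sin\gamma\,(14+\cos\gamma)}{9+6\cos\gamma}\right)=\frac{6(1-\cos\gamma)^3}{(9+6\cos\gamma)^2}.
\end{equation*}
The function in parentheses is thus positive on $(0,\frac\pi2]$, which is equivalent to $q(\gamma)<\frac15(9+6\cos\gamma)$. With $x\coloneqq\cos\gamma_k$ and \eqref{eq:q-lower}, we get
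\begin{equation}\label{eq:k-x}
1+2x\leq k^2<\frac{9+6x}{5}.
\end{equation}
In particular, $\frac65(1-x)\leq3-k^2\leq2(1-x)$, and the first estimate follows.

We evaluate \eqref{eq:area-model} at $R=R_k$ with the substitution $\sin\gamma=k\tanh r$. This yields
\begin{equation}\label{eq:area-Tk}
1+\frac{A(T_k)}{4\pi}=\sqrt{\frac{k^2}{k^2-1+x^2}}\left(1+\frac{x}{k^2-1}\right).
\end{equation}
For fixed $x\in[0,1)$, the right-hand side is strictly decreasing in $k^2$. By \eqref{eq:k-x}, we obtain
\begin{equation*}
\left(1+\frac{A(T_k)}{4\pi}\right)^2>\frac{(9+6x)(4+11x)^2}{(4+6x+5x^2)(4+6x)^2}
=\frac94+\frac{15\,x\,(1-x)\,(16+47x+27x^2)}{(4+6x+5x^2)(4+6x)^2}.
\end{equation*}
The right-hand side of \eqref{eq:area-Tk} extends continuously to $k=k_0$, where $x=0$, and the last inequality remains strict there. It follows that $A(T_k)-2\pi\geq c\,(1-x)$ on the whole range, which gives the second estimate.
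\end{proof}

\begin{proposition}\label{pr:cubic}
For $2\pi<a\leq a_*$, we have $\mrot(a)\geq\mB(a)-C\,(a-2\pi)^3$.
\end{proposition}

\begin{proof}
By Proposition \ref{pr:classification} and \eqref{eq:ball-disc}, it suffices to consider a body $T_k$ of area $a$. Since $a>2\pi$, we have $k^2<3$. Applying Lemma \ref{lm:profile} to $T_k$ and to the ball of radius $R_k$, we find
\begin{equation*}
M(T_k)=\mB(a_k)+\mu_k(a-a_k)-4\pi\int_0^{\rho_k}\left(\gs_k-\gf_k\right)\dd r .
\end{equation*}
By \eqref{eq:slope-ball} and concavity, the sum of the first two terms is at least $\mB(a)$. By \eqref{eq:flat-sphere}, the integrand is at most $C\gamma_k^3\,(3-k^2)$. We also have $\rho_k\leq C\gamma_k$, because $\tanh\rho_k\leq1/k_0<1$. By Lemma \ref{lm:area-Tk}, the integral is at most $C(3-k^2)^3\leq C(a-2\pi)^3$.
\end{proof}

\subsection{A ball with many flat faces}

\begin{proposition}\label{pr:quadratic}
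For $a>2\pi$ close enough to $2\pi$, we have $m(a)\leq\mB(a)-c\,(a-2\pi)^2$.
\end{proposition}

\begin{proof}
Let $\bar k$ be defined by $a_{\bar k}=a$, and set
\begin{equation*}
\delta\coloneqq3-\bar k^2=\frac{2(a-2\pi)}{a}.
\end{equation*}
We assume that $\delta$ is small. For $k\in[\frac32,\bar k]$, define $\rho$ by $k\tanh\rho=\sin\sqrt{\delta/2}$. We remove from the ball of radius $R_k$ one cap whose base has radius $\rho$. The area decreases by
\begin{equation*}
b(k)\coloneqq2\pi\int_0^\rho\left(\frac{1}{\cos\gamma}-1\right)\sinh r\,\dd r\leq C_1\delta^2 .
\end{equation*}
For $\gamma^2\leq\delta/2$, inequality \eqref{eq:q-lower} gives $q(\gamma)\geq3-\gamma^2\geq k^2+\delta/2$. By Lemma \ref{lm:profile} and \eqref{eq:flat-sphere}, the quantity $M-\mu_kA$ decreases by
\begin{equation*}
2\pi\int_0^\rho\left(\gs_k-\gf_k\right)\dd r\geq c_1\delta^3 .
\end{equation*}

These caps have diameter $O(\sqrt\delta)$. Hence there is $\theta_0>0$ such that, for every $\theta\in(0,\theta_0)$, we can remove $n\coloneqq\lfloor\theta/\delta\rfloor$ pairwise disjoint caps. By \eqref{eq:valuation}, their effects add up. The resulting convex body has area $a_k-n\,b(k)$. This number is at most $a$ for $k=\bar k$. It exceeds $a$ for $k=\frac32$, because $a_{3/2}=\frac{16}{5}\pi$ and $n\,b(k)\leq C_1\theta\delta$. We can therefore choose $k$ such that $a_k=a+n\,b(k)$.

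For this choice, we use \eqref{eq:slope-ball} and the boundedness of $\mB''$ near $2\pi$ to obtain
\begin{align*}
m(a)&\leq\mB(a_k)-\mu_k\,(a_k-a)-c_1n\delta^3\\[1mm]
&\leq\mB(a)+C_2\,(a_k-a)^2-c_1n\delta^3\\[1mm]
&\leq\mB(a)+C_2C_1^2\,\theta^2\delta^2-\tfrac12c_1\,\theta\,\delta^2,
\end{align*}
where the last line holds as soon as $\delta\leq\theta$. We fix $\theta$ so small that $C_2C_1^2\theta\leq\frac14c_1$. Since $\delta$ is comparable to $a-2\pi$, the proposition follows.
\end{proof}

\end{document}
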